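# Homogenization of nonconvex Hamilton–Jacobi equations in crystals with defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove homogenization of coercive Hamilton–Jacobi equations, first-order or viscous, in periodic or almost periodic media with point defects, line defects, interfaces and their junctions. We assume no convexity, and the defects may have any sign and size. The limit is the unique solution of an effective equation whose Hamiltonian acts on homogeneous test functions. We also determine exactly when all nonnegative perturbations of a periodic potential are invisible in the limit. For perturbations concentrated near a subspace, the criterion is a maximum principle for the effective Hamiltonian. For perturbations of zero mean, it is quasiconvexity of the effective Hamiltonian.

## 1. Introduction

Fix $\nu\ge0$ and consider
$$
u^\varepsilon_t-\nu\varepsilon\Delta u^\varepsilon+H(x/\varepsilon,Du^\varepsilon)=0\ \text{ in }Q=\mathbb R^d\times(0,\infty),\qquad u^\varepsilon(\cdot,0)=g. \tag{1}
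$$

### 1.1 Previous results

For periodic or almost periodic $H$, homogenization needs no convexity [13, 8, 12]. In stationary ergodic media it can fail without convexity [15]. For periodic media with defects, all the results I know assume convexity or quasiconvexity.

- Lions and Souganidis showed that a repulsive localized defect is invisible in the limit (see the account in [1]).
- Achdou and Le Bris identified the limit for convex first-order equations with a compactly supported defect [1], or a defect along a line or half-line [2]. They note that convexity is a key assumption of the underlying theory of stratified solutions, and that the viscous case seems more challenging.
- Interfaces and junctions were treated in [3] (convex case) and [10] (quasiconvex case, $d=1$).
- Braides, Dal Maso and Le Bris [4] asked which perturbations $W$ of a periodic potential leave the limit unchanged, and studied $W\ge0$ for convex $H$ (see Remark 13). In [5] they proved invisibility for viscous quadratic equations when $W\ge0$ vanishes at infinity.

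For nonconvex $H$, comparison principles are known for *prescribed* junction or boundary conditions in codimension one [14, 11, 9].

### 1.2 Setting

Let $E_1,\dots,E_m$ be linear subspaces of $\mathbb R^d$, let $P_j$ be the orthogonal projection onto $E_j^\perp$, and put $b_j(y)=P_jy/(1+|P_jy|)$. We call $H$ a **defective crystal** if
$$
H(y,p)=G\big(y,b_1(y),\dots,b_m(y),p\big),
$$
where $G$ is almost periodic in its first variable. This means that, for every $L$, $G$ is bounded and uniformly continuous on $\mathbb R^d\times(\overline B_1)^m\times\overline B_L$, and its $y$-translates are totally bounded in the supremum norm on that set.

This class contains:

- periodic Hamiltonians plus perturbations vanishing at infinity, at any rate;
- periodic defects along lines and half-lines;
- interfaces of any orientation between crystals with unrelated lattices;
- junctions of several such crystals along edges or at a vertex.

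We always assume:

**(A)** Either $\nu=0$ and $H(y,p)\to\infty$ as $|p|\to\infty$, uniformly in $y$; or $\nu>0$ and, for some $\gamma>1$ and $C>0$,
$$
C^{-1}|p|^\gamma-C\le H(y,p)\le C(1+|p|^\gamma),
$$
$$
|H(y,p)-H(z,k)|\le C(1+|p|^\gamma)|y-z|+C(1+|p|+|k|)^{\gamma-1}|p-k|.
$$

We use the following facts from [7, Section 2]. They hold under (A) whenever $H$ is bounded and uniformly continuous on each $\mathbb R^d\times B_L$. Problem (1) is well posed for uniformly continuous $g$, and the solution map is a contraction in the supremum norm. If $\varepsilon=1$ and $Dg,D^2g$ are bounded, the solution is Lipschitz on $\overline Q$, with a constant depending only on these bounds and on the structural bounds for the equation.

Mollifying $g$ at scale $\varepsilon$ and rescaling gives:

**(L)** If $g$ is Lipschitz, then $u^\varepsilon$ is within $O(\varepsilon)$ of a solution of the same equation whose Lipschitz constant is independent of $\varepsilon$.

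### 1.3 New results

**Theorem 1 (homogenization).** *Let $H$ be a defective crystal. For every uniformly continuous $g$, the whole family $u^\varepsilon$ converges locally uniformly on $\overline Q$ as $\varepsilon\to0$.*

To describe the limit, define the *tangent Hamiltonian* $H_x$ by replacing $b_j(y)$ with the constant $P_jx/|P_jx|$ for every $j$ such that $x\notin E_j$. It is a defective crystal. It satisfies (A), because it is a pointwise limit of translates $H(\cdot+\tau_nx,\cdot)$, where $\tau_n\to\infty$ and the $\tau_nx$ are increasingly accurate almost periods of $G$.

A **cone** is a Lipschitz, positively 1-homogeneous function. For a cone $\Phi$ on $\mathbb R^d$, set
$$
\overline H(x,\Phi)=-\lim_{T\to\infty}\frac{w(0,T)}T,\qquad\text{where } w_t-\nu\Delta w+H_x(y,Dw)=0,\quad w(\cdot,0)=\Phi .
$$
The limit exists by Theorem 1 and scaling. We write $\overline H(x,p)$ when $\Phi(z)=p\cdot z$. If $H_x$ is periodic, this is the usual effective Hamiltonian.

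A Lipschitz function $u$ on $\overline Q$ is a **conical subsolution** if, for all $(x,t)\in Q$, $q\in\mathbb R$ and cones $\Phi$,
$$
u(x+z,t+s)\le u(x,t)+qs+\Phi(z)+o(|z|+|s|)\quad\Longrightarrow\quad q+\overline H(x,\Phi)\le0 .
$$
Reversing both inequalities defines conical supersolutions.

**Theorem 2 (effective equation).** *For Lipschitz $g$, the limit in Theorem 1 is the unique conical solution with initial value $g$. Conical subsolutions that start below $g$ stay below the limit, and conical supersolutions that start above $g$ stay above it.*

Now let $H_0$ be periodic and satisfy (A), and let $\overline H_0$ be its continuous, coercive effective Hamiltonian. A perturbation of $H_0$ is **invisible** if, for every Lipschitz $g$, the perturbed solutions converge to the viscosity solution of
$$
u_t+\overline H_0(Du)=0 \tag{2}
$$
with initial value $g$.

**Theorem 3 (stability).** *Consider $H=H_0-W(y)$, where $W\ge0$ is bounded and uniformly continuous (Lipschitz if $\nu>0$).*

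*(a) Let $E\subsetneq\mathbb R^d$ be a subspace. Every $W$ that tends to $0$ as $\operatorname{dist}(y,E)\to\infty$ is invisible if and only if*
$$
\max_K\overline H_0=\max_{\partial K}\overline H_0\quad\text{for every compact convex }K\ne\emptyset\text{ in a translate of }E^\perp. \tag{M}
$$
*Here $\partial K$ is the boundary relative to that translate.*

*(b) Every $W$ with $\lim_{R\to\infty}R^{-d}\int_{B_R}W=0$ is invisible if and only if $\overline H_0$ is quasiconvex.*

In Theorem 3, $H$ need not be a defective crystal. For $H_0=(|p|^2-1)^2$, the proof gives a compactly supported $W\ge0$ that is visible. For $H_0=(p_1^2-1)^2+p_2^4$ in the plane, all such defects at a point or along the first axis are invisible, while some along the second axis are visible.

When $\overline H_0$ is quasiconvex, one constant decides whether a point defect is seen. The next result extends the effective conditions of [1] to viscous equations and to nonconvex microscopic Hamiltonians.

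**Corollary 4.** *Suppose $H-H_0\to0$ as $|y|\to\infty$, locally uniformly in $p$, and $\overline H_0$ is quasiconvex. Let $\Lambda$ be the infimum of those $\lambda$ for which $-\nu\Delta w+H(y,Dw)\le\lambda$ has a Lipschitz solution on $\mathbb R^d$. Then*
$$
\overline H(0,\Phi)\ge\Lambda\ \text{ for every cone }\Phi,\qquad \overline H(0,p)=\max\{\Lambda,\overline H_0(p)\}.
$$
*In particular, the defect is invisible if and only if $\Lambda\le\min\overline H_0$.*

### 1.4 Method

We compare limits taken along two unrelated sequences of scales. If comparison fails on a defect, a sliding argument in the dilation group places a cone between the subsolution and the supersolution. A cone has no scale, so it can be used to bring both functions to a common scale, where ordinary comparison gives a contradiction.

Blowing up at a junction is an idea of Lions and Souganidis [14]. Tangential doubling followed by simultaneous blow-ups appears in [9]. The last step is a form of Evans's perturbed test function method [8].

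## 2. Limit subsolutions and supersolutions

In Sections 2 and 3, $F:\mathbb R^N\times\mathbb R^N\to\mathbb R$ is uniformly continuous on each $\mathbb R^N\times\overline B_L$, with modulus $\omega_L$, and $A\ge0$ is a constant symmetric matrix. Put
$$
F^\varepsilon[u]=-\varepsilon\operatorname{tr}(AD^2u)+F(x/\varepsilon,Du).
$$
Differential inequalities are meant in the viscosity sense. Replacing $(u,F)$ by $(-u,-F(y,-p))$ exchanges sub- and supersolutions, so each statement below has a symmetric version.

Write $T_af(x)=f(ax)/a$. A *blow-up* of $f$ at $x_0$ is a locally uniform limit of $T_{a_n}[f(x_0+\cdot)-f(x_0)]$ with $a_n\downarrow0$.

Standard doubling of variables [6] gives:

**(S0)** If $u,v$ are Lipschitz, and $F^\varepsilon[u]\le\lambda$ and $F^\varepsilon[v]\ge\mu$ near a local maximum point of $u-v$, then $\mu\le\lambda$.

**Definition.** For $\Omega$ open, $\mathrm{Sub}_L(\lambda,\Omega)$ is the set of $L$-Lipschitz functions $U$ on $\mathbb R^N$ with the following property. For every $\delta>0$ and every open $\Omega'\Subset\Omega$, there are $\varepsilon\in(0,\delta)$ and an $L$-Lipschitz $u$ such that
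$$
|u-U|\le\delta\quad\text{and}\quad F^\varepsilon[u]\le\lambda+\delta\quad\text{in }\Omega' .
$$
Define $\mathrm{Sup}_L(\mu,\Omega)$ likewise, with $F^\varepsilon[u]\ge\mu-\delta$. Omitting $L$ means taking the union over $L$.

We call $F$ *almost periodic along a subspace $E$* if, for all $L,\eta>0$, there is $\ell$ such that every point of $E$ is within $\ell$ of some $z\in E$ satisfying
$$
|F(y+z,p)-F(y,p)|\le\eta\qquad(y\in\mathbb R^N,\ |p|\le L). \tag{3}
$$
Both classes have the following properties.

**(S1)** They are invariant under adding constants. For fixed $L$, they are closed under locally uniform limits, provided the levels converge and the domains eventually contain each compact subset of the limit domain. Also, $T_a\mathrm{Sub}_L(\lambda,\Omega)=\mathrm{Sub}_L(\lambda,\Omega/a)$.

**(S2)** If $U\in\mathrm{Sub}_L(\lambda,\Omega)$ and $\operatorname{Lip}\phi\le c\le1$, then $U+\phi\in\mathrm{Sub}_{L+1}(\lambda+\omega_{L+1}(c),\Omega)$.

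**(S3)** If $F$ is almost periodic along $E$, the classes are invariant under translations in $E$, with the domain translated accordingly.

Property (S1) follows from the definition and the identity $F^{\varepsilon/a}[T_au](x)=F^\varepsilon[u](ax)$. Property (S2) is immediate for smooth $\phi$, since $\varepsilon D^2\phi\to0$, and follows in general by mollification and (S1). For (S3), approximate a translation $h\in E$ by $\varepsilon z$, where $z$ satisfies (3) and $|h-\varepsilon z|\le\varepsilon\ell$. Then let $\varepsilon\to0$ and $\eta\to0$.

A Lipschitz function $u$ is a **weak $\lambda$-subsolution at $x$** if $\mu\le\lambda$ whenever $V\in\mathrm{Sup}(\mu,\Omega)$, $x\in\Omega$, and $u-V$ has a local maximum at $x$. We say that **comparison holds at $x$** if, for all $\lambda$ and all open $\Omega\ni x$, every element of $\mathrm{Sub}(\lambda,\Omega)$ is a weak $\lambda$-subsolution at $x$. This does not follow from (S0), because the two functions may be approximated at different scales.

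Finally, a continuous $f$ is **$c$-steep** in an open set $O$ if $f-\phi$ has no local maximum in $O$ whenever $\operatorname{Lip}\phi<c$. This property is preserved by $T_a$. It is also preserved by locally uniform limits, since adding a small multiple of $|x-x_0|$ to $\phi$ makes a maximum at $x_0$ strict.

Suppose $u$ is a weak $\lambda$-subsolution at every point of $O$, and $\mu>\lambda$. By (S2), for every $L$ there is $c>0$ such that
$$
u-V\text{ is $c$-steep in }O\cap O'\quad\text{for all open }O'\text{ and all }V\in\mathrm{Sup}_L(\mu,O'). \tag{4}
$$

## 3. Comparison extends across a flat defect

Let $E\subset\mathbb R^N$ be a subspace, possibly $\{0\}$ or $\mathbb R^N$. Let $x'$ be the orthogonal projection of $x$ onto $E$, and put $\rho(x)=|x-x'|$.

**Lemma 5 (gap).** *If $f$ is $c$-steep in $\mathbb R^N\setminus E$ and $f\le0$ on $\{\rho\le r\}$, then $f\le-\frac c2\rho$ on $\{\rho\le r/2\}$.*

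*Proof.* For $0<\sigma<c/2$, the function $f+\frac c2\min(\rho,r-\rho)-\sigma|x|$ attains its maximum over $\{\rho\le r\}$. By steepness it does so where $\rho=0$ or $\rho=r$, so the maximum is nonpositive. Let $\sigma\to0$. ∎

Fix $L$ and $\mu$. Let $\mathcal I$ be the set of real-valued infima of nonempty families in $\mathrm{Sup}_L(\mu,\mathbb R^N)$. By Arzelà–Ascoli and (S1),
$$
Z\in\mathcal I\iff\text{for each }x\text{ there is }V\in\mathrm{Sup}_L(\mu,\mathbb R^N)\text{ with }V\ge Z,\ V(x)=Z(x). \tag{5}
$$
Hence $\mathcal I$ consists of $L$-Lipschitz functions, and it is closed under dilations, locally uniform limits and real-valued infima.

**Lemma 6 (separation by a cone).** *Let $F$ be almost periodic along $E$, and let $u$ be Lipschitz and satisfy (4) with $O=\Omega\setminus E$. Suppose $V\in\mathrm{Sup}_L(\mu,\Omega)$ and $u-V$ has a strict local maximum at $x_0\in E\cap\Omega$. Then there are $\bar x\in E\cap\Omega$, $p\in E$ and a cone $\Phi\in\mathcal I$ such that*
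$$
\Phi(z+k)=\Phi(z)+p\cdot k\qquad(z\in\mathbb R^N,\ k\in E), \tag{6}
$$
$$
u(\bar x+z)\le u(\bar x)+\Phi(z)+o(|z|). \tag{7}
$$

*Proof.* **Step 1: doubling along $E$.** Maximize
$$
u(x)-V(x-h)-|h|^2/(2\delta)
$$
over $h\in E$ and $x$ in a small closed ball about $x_0$. The maximizers $(\bar x,\bar h)$ tend to $(x_0,0)$ as $\delta\to0$. Fix $\delta$ so small that $\bar x$ is interior to the ball and $\bar x-\bar h\in\Omega$. By (S3) and (4), $\bar x\in E$.

Set $p=\bar h/\delta$, $\tilde u=u(\bar x+\cdot)-u(\bar x)$ and $\tilde V=V(\bar x-\bar h+\cdot)-V(\bar x-\bar h)$. For small $z$ and small $k\in E$, maximality gives
$$
\tilde u(z)\le\tilde V(z-k)+p\cdot k+|k|^2/(2\delta). \tag{8}
$$
By (4), (5) and (S3),
$$
\tilde u-Y\text{ is $c$-steep in }(\Omega-\bar x)\setminus E\quad\text{for every }Y\in\mathcal I. \tag{9}
$$

Let $U,V^1$ be blow-ups of $\tilde u,\tilde V$ at $0$ along a common sequence. Then $V^1\in\mathrm{Sup}_L(\mu,\mathbb R^N)$. Put
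$$
Z=\inf_{k\in E}\big[V^1(\cdot-k)+p\cdot k\big].
$$
By (8), $U\le Z\le V^1$. Thus $Z\in\mathcal I$, $Z(0)=0$, and $Z$ satisfies (6). Since $\mathcal I$ is dilation invariant, (9) also implies that $U-Y$ is $c$-steep in $\mathbb R^N\setminus E$ for every $Y\in\mathcal I$.

**Step 2: sliding.** We have $Z(x)=p\cdot x'+Z(x-x')$, with $Z$ being $L$-Lipschitz and zero at the origin. The same is true of every $T_bZ$. Therefore
$$
|T_{ab}Z-T_bZ|\le2L|a-1|\,\rho\qquad(a,b>0). \tag{10}
$$
Call $b>0$ *good* if $U\le T_bZ$ on $\{\rho\le r\}$ for some $r>0$. The number $1$ is good. If $b$ is good, Lemma 5 gives $U\le T_bZ-\frac c2\rho$ on $\{\rho\le r/2\}$. By (10), $ab$ is then good whenever $|a-1|\le c/(4L)$. This step size does not depend on $b$, so every $b>0$ is good.

**Step 3: the cone.** Let $U^0,Z^0$ be blow-ups of $U,Z$ at $0$ along a common sequence. By Step 2, $U^0\le T_bZ^0$ on all of $\mathbb R^N$, for every $b$. Hence
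$$
\Phi=\inf_{b>0}T_bZ^0
$$
is a cone in $\mathcal I$ that satisfies (6) and $U^0\le\Phi$.

**Step 4: all small scales.** By a diagonal argument, $U^0=\lim T_{r_n}\tilde u$ for some $r_n\downarrow0$. So there are positive $\sigma_n\to0$ with $\tilde u\le\Phi+\sigma_n|z|$ on $\partial B_{r_n}$. By (8) with $k=z$, the same inequality holds on $E\cap B_{r_n}$, after enlarging $\sigma_n$ to at least $r_n/(2\delta)$. Once $\sigma_n<c$, (9) extends it to all of $B_{r_n}$. This proves (7). ∎

**Proposition 7 (removability).** *If $F$ is almost periodic along $E$ and comparison holds at every point outside $E$, then it holds everywhere.*

*Proof.* Suppose $U\in\mathrm{Sub}_L(\lambda,\Omega)$, $V\in\mathrm{Sup}_L(\mu,\Omega)$, $\lambda<\mu$, and $U-V$ has a local maximum at a point of $E\cap\Omega$. By (S2), after increasing $L$ and slightly decreasing $\mu$, we may assume the maximum is strict.

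Comparison outside $E$ gives (4), so Lemma 6 provides $\bar x$ and $\Phi$. A blow-up $U^0$ of $U$ at $\bar x$ satisfies
$$
U^0\in\mathrm{Sub}_L(\lambda,\mathbb R^N),\qquad U^0\le\Phi,\qquad U^0(0)=0.
$$
Fix $0<\eta<\mu-\lambda$.

**Step 1: a global subsolution below $\Phi$ at a fixed scale.** Choose $\varepsilon_n\to0$ and $L$-Lipschitz $u_n$ with $|u_n-U^0|\le n^{-2}$ and $F^{\varepsilon_n}[u_n]\le\lambda+n^{-2}$ in $B_2$. Let $x_n$ maximize $u_n-\Phi-|x|/n$ over $\overline B_1$. Comparing with the value at $0$ gives $|x_n|\le2/n$. Moreover,
$$
u_n(x)-u_n(x_n)\le\Phi(x)-\Phi(x_n)+|x-x_n|/n\quad\text{in }B_1. \tag{11}
$$
Choose $z_n\in E$ satisfying (3) and $|z_n-x_n'/\varepsilon_n|\le\ell$. Put
$$
s_n=\max\{\varepsilon_n,\rho(x_n)\},\qquad \xi_n=\frac{x_n-\varepsilon_nz_n}{s_n},
$$
$$
w_n(\xi)=\frac{u_n(\varepsilon_nz_n+s_n\xi)-u_n(x_n)}{s_n}+\Phi(\xi_n).
$$
Then $s_n\to0$, $|\xi_n|\le\ell+1$ and $w_n(\xi_n)=\Phi(\xi_n)$. By (3), (6), (11) and the homogeneity of $\Phi$,
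$$
F^{\varepsilon_n/s_n}[w_n]\le\lambda+\eta+n^{-2},\qquad w_n\le\Phi+|\cdot-\xi_n|/n
$$
on sets exhausting $\mathbb R^N$. Along a subsequence, $w_n\to w$, $\xi_n\to\xi_*$ and $\varepsilon_n/s_n\to\theta\in[0,1]$. We have $w\le\Phi$, with equality at $\xi_*$.

If $\theta=0$, then $\rho(\xi_*)=1$ and $w\in\mathrm{Sub}_L(\lambda+\eta,\mathbb R^N)$. By (5), this contradicts comparison at $\xi_*\notin E$. Hence $\theta>0$, and $F^\theta[w]\le\lambda+\eta$ in $\mathbb R^N$.

**Step 2: a common scale.** For *every* $\varepsilon>0$, the function $w^\varepsilon=T_{\theta/\varepsilon}w$ satisfies
$$
F^\varepsilon[w^\varepsilon]\le\lambda+\eta,\qquad w^\varepsilon\le\Phi,\qquad w^\varepsilon(0)=\varepsilon w(0)/\theta .
$$
By (5), there is $V^0\in\mathrm{Sup}_L(\mu,\mathbb R^N)$ with $V^0\ge\Phi$ and $V^0(0)=0$. For small $\sigma>0$, (S2) gives $\mu'>\lambda+\eta$, scales $\hat\varepsilon_n\to0$, and Lipschitz functions $v_n\to V^0+\sigma|x|$ uniformly in $B_2$, with $F^{\hat\varepsilon_n}[v_n]\ge\mu'$ there.

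The difference $w^{\hat\varepsilon_n}-v_n$ tends to $0$ at the origin and is at most $-\sigma+o(1)$ on $\partial B_1$. For large $n$ it therefore has a local maximum in $B_1$. This contradicts (S0). ∎

## 4. Proofs of Theorems 1 and 2

Take $N=d+1$, $F((y,s),(p,q))=q+H(y,p)$ and $A=\operatorname{diag}(\nu I_d,0)$. Extend functions on $\overline Q$ to negative times by their initial values. Put
$$
J(x)=\{j:x\in E_j\},\qquad E(x)=\bigcap_{j\in J(x)}E_j,
$$
where the empty intersection is $\mathbb R^d$.

The function $F$ associated with $H_x$ is almost periodic along $E(x)\times\mathbb R$. Indeed, the remaining $b_j$ are invariant under $E(x)$. Choose $z_1,\dots,z_r\in E(x)$ giving an $\eta$-net of the translates of $G$ along $E(x)$. Then for each $z\in E(x)$, some $z-z_i$ satisfies (3).

Since $b_j(x/\varepsilon)=P_jx/(\varepsilon+|P_jx|)$, uniform continuity of $G$ gives:

**(T)** Given $x_0,L,\eta$, there is a ball $B$ about $x_0$ such that, for $|p|\le L$:

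- $|H(x/\varepsilon,p)-H_{x_0}(x/\varepsilon,p)|\le\eta$ for all $x\in B$ and all small $\varepsilon$;
- $|H_x(y,p)-H_{x_0}(y,p)|\le\eta$ for all $x\in B\cap E(x_0)$ and all $y$.

Thus, in $B\times\mathbb R$, passing between $H$ and $H_{x_0}$ changes the level of a member of $\mathrm{Sub}_L$ or $\mathrm{Sup}_L$ by at most $\eta$.

**Proposition 8.** *For a defective crystal, comparison holds everywhere.*

*Proof.* We argue by induction on $m$, with $E=E(0)\times\mathbb R$. If $(x_0,t_0)\notin E$, then $H_{x_0}$ involves fewer subspaces, so comparison holds for it. By (T), with $\eta$ arbitrary, comparison holds for $H$ at $(x_0,t_0)$. For $m=0$ there are no such points. Proposition 7 completes the induction. ∎

**Lemma 9.** *Let $u$ be a weak $0$-subsolution in $Q$ and let $V\in\mathrm{Sup}(0,Q)$. If $u\le V$ at $t=0$, then $u\le V$ in $Q$.*

*Proof.* Suppose $(u-V)(x_1,t_1)>0$. Choose a smooth Lipschitz $\psi$ with $\psi(0)=0$, $\inf\psi'>0$ and $\psi(t_1)<(u-V)(x_1,t_1)$, whose slope for large $t$ exceeds $\operatorname{Lip}(u-V)+1$. For every $\sigma>0$, the function $u-V-\psi(t)-\sigma|x-x_1|$ attains a positive maximum over $\overline Q$, necessarily in $Q$. For small $\sigma$, the function $V+\psi+\sigma|x-x_1|$ belongs to $\mathrm{Sup}(\mu,Q)$ for some $\mu>0$. This is a contradiction. ∎

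**Proof of Theorem 1.** Let $g$ be Lipschitz. By (L), every sequence $u^{\varepsilon_n}$ with $\varepsilon_n\to0$ has a locally uniformly convergent subsequence. Every limit belongs to $\mathrm{Sub}(0,Q)\cap\mathrm{Sup}(0,Q)$ and has initial value $g$. By Proposition 8 and Lemma 9, any two limits coincide. General $g$ follow by uniform approximation and contraction. ∎

**Lemma 10.** *Suppose $U\in\mathrm{Sub}(\lambda,\mathbb R^N)$ for $H_x$, $U(0)=0$, and $U(z,s)\le qs+\Phi(z)$ for a cone $\Phi$. Then $q+\overline H(x,\Phi)\le\lambda$. The symmetric statement holds for $\mathrm{Sup}$.*

*Proof.* Let $v$ be the limit in Theorem 1 for $H_x$ and initial value $\Phi$, so that $v(0,1)=-\overline H(x,\Phi)$. The function $U(z,s-1)+q-\lambda s$ belongs to $\mathrm{Sub}(0,Q)$ and is at most $\Phi$ at $s=0$. By Proposition 8 and Lemma 9 it is at most $v$. Evaluate at $(0,1)$. ∎

**Proof of Theorem 2.** Let $v$ be the limit. By (T), (S3) and (S1), every blow-up of $v$ at $(x,t)\in Q$ belongs to $\mathrm{Sub}(0,\mathbb R^N)\cap\mathrm{Sup}(0,\mathbb R^N)$ for $H_x$. Lemma 10 shows that $v$ is a conical solution.

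By Lemma 9 and symmetry, it remains to show that a conical subsolution $u$ is a weak $0$-subsolution at each $(x_0,t_0)\in Q$. We use strong induction on $\#J(x_0)$.

If the claim fails at $(x_0,t_0)$, then by (S2) there are $\eta>0$, a ball $\Omega\subset Q$ about this point, and $V\in\mathrm{Sup}_L(3\eta,\Omega)$ such that $u-V$ has a strict local maximum there. Shrink $\Omega$ so that (T) applies and $J(x)\subset J(x_0)$ throughout $\Omega$. Put $E=E(x_0)\times\mathbb R$. Points of $\Omega\setminus E$ have strictly smaller $J(x)$, so $u$ is a weak $0$-subsolution at each of them.

For $H_{x_0}$, we have $V\in\mathrm{Sup}_L(2\eta,\Omega)$. Conversely, each member of $\mathrm{Sup}_L(2\eta,O')$ for $H_{x_0}$ belongs to $\mathrm{Sup}_L(\eta,O'\cap\Omega)$ for $H$. Hence (4) holds for $H_{x_0}$, with $\mu=2\eta$ and $O=\Omega\setminus E$.

Lemma 6 gives a point $(\bar x,\bar t)\in E\cap\Omega$ and a cone satisfying (7). By (6), this cone has the form $qs+\Phi(z)$. By (5) and (T), it is touched from above at the origin by a member of $\mathrm{Sup}_L(\eta,\mathbb R^N)$ for $H_{\bar x}$. Lemma 10 gives $q+\overline H(\bar x,\Phi)\ge\eta$. This contradicts (7) and the definition of a conical subsolution. ∎

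## 5. Proof of Theorem 3

In this section the classes refer to $H_0$, and $\rho(x)=\operatorname{dist}(x,E)$. We use two observations.

First, by blow-up and Lemma 10, members of $\mathrm{Sub}(\lambda,\Omega)$ satisfy $U_t+\overline H_0(DU)\le\lambda$ in $\Omega$, and similarly for $\mathrm{Sup}$. By periodicity this also applies to rescalings about moving centres, since each centre is within a bounded distance of a lattice point.

Second, let $U$ be a Lipschitz subsolution of (2) in $O$, and let $q+\overline H_0(k)>0$. Then $U-k\cdot x-qt$ is $c$-steep in $O$ for some $c>0$. Indeed, small Lipschitz perturbations of $k\cdot x+qt$ are strict supersolutions, and (S0) applies to (2). The symmetric statement holds for supersolutions.

Since $W\ge0$, every subsequential limit of $u^\varepsilon$ is a supersolution of (2). By uniqueness for (2), invisibility follows once every such limit is also a subsolution.

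### 5.1 Part (a): sufficiency

The limits are subsolutions outside $E\times\mathbb R$, where $W(x/\varepsilon)\to0$ locally uniformly. So the following lemma suffices.

**Lemma 11.** *Under (M), a Lipschitz subsolution of (2) in $Q\setminus(E\times\mathbb R)$ is a subsolution in $Q$.*

*Proof.* Suppose a test function with gradient $(p,q)$ touches the subsolution from above at a point of $E\times\mathbb R$. A blow-up $U$ at that point satisfies $U\le p\cdot x+qt$ and is a subsolution outside $E\times\mathbb R$. The set
$$
K=\{k\in p+E^\perp:\ U\le k\cdot x+qt\text{ on }\mathbb R^{d+1}\}
$$
is convex and contains $p$. It is compact because $U$ is Lipschitz.

If $k\in K$ and $q+\overline H_0(k)>0$, then Lemma 5 with $r\to\infty$ gives $U\le k\cdot x+qt-\frac c2\rho(x)$. So $k$ is interior to $K$ in $p+E^\perp$. Hence $\overline H_0\le-q$ on $\partial K$, and (M) gives $q+\overline H_0(p)\le0$. ∎

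### 5.2 Part (a): necessity

Suppose $K\subset p+E^\perp$ is compact and convex, $p\in K$, and
$$
\lambda:=\max_{\partial K}\overline H_0<\lambda'<\overline H_0(p).
$$
Let $\Phi(x)=\min_{k\in K}k\cdot x$, so that $\Phi\le p\cdot x$. For $x\notin E$, the superdifferential of $\Phi$ at $x$ is the set of minimizers, which lies in $\partial K$. Thus $\overline H_0(D\Phi)\le\lambda$ outside $E$.

Let $\widetilde\Phi$ be a mollification of $\Phi$, and put $\chi_\sigma=\widetilde\Phi-\sigma\sqrt{1+|y|^2}$. Choose $M>0$ with
$$
-\lambda'-\nu\Delta\chi_\sigma+H_0(y,D\chi_\sigma)<M\qquad(y\in\mathbb R^d,\ 0\le\sigma\le1). \tag{12}
$$
Put $W_n=M\min\{1,(n+1-\rho)_+\}$. We show that some $W_n$ is visible.

Suppose not. Let $v_n$ solve (1) for $H_0-W_n$, with $\varepsilon=1$ and initial value $p\cdot y$. These functions are equi-Lipschitz, and invisibility gives $v_n(0,t)/t\to-\overline H_0(p)$ as $t\to\infty$. The function
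$$
v_n(y,t)-\chi_\sigma(y)+\lambda't+\sigma t^2
$$
is at least $-C(1+t)+\sigma(|y|+t^2)$, so for $\sigma>0$ it attains its minimum on $\overline Q$. Evaluating along $y=0$ shows that this minimum tends to $-\infty$ as $\sigma\to0$. We can therefore choose $\sigma_n\le1/n$ and a minimizer $(y_n,t_n)$ with $t_n\ge n$.

The numbers $\beta_n=2\sigma_nt_n\ge0$ are bounded, by the Lipschitz bound in time. The supersolution inequality at $(y_n,t_n)$ and (12) give $W_n(y_n)<M$. Hence $\rho(y_n)>n$.

Define
$$
V_n(x,t)=\frac{v_n(y_n+\sqrt n\,x,\ t_n+\sqrt n\,t)-v_n(y_n,t_n)}{\sqrt n},\qquad
\Phi_n(x)=\frac{\Phi(y_n+\sqrt n\,x)-\Phi(y_n)}{\sqrt n}.
$$
Along a subsequence, $V_n\to V$, $\Phi_n\to\Psi$ and $\beta_n\to\beta\ge0$. The function $V$ is a supersolution of (2) on $\mathbb R^{d+1}$. Since $\rho(y_n)/\sqrt n\to\infty$, we have $\overline H_0(D\Psi)\le\lambda$ on all of $\mathbb R^d$.

Minimality, the boundedness of $\widetilde\Phi-\Phi$, and $\sigma_n\sqrt n\to0$ give
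$$
V(x,t)\ge\Psi(x)-(\lambda'+\beta)t,
$$
with equality at the origin. The right side is a strict subsolution of (2), which contradicts (S0). ∎

### 5.3 Part (b)

The perturbations in (a) have zero mean. Condition (M) for all hyperplanes $E$ says that $\overline H_0$ attains its maximum over every segment at an endpoint, which is quasiconvexity. This proves necessity.

Conversely, let $\overline H_0$ be quasiconvex and let $W$ have zero mean. Let $u$ be a limit of $L$-Lipschitz solutions $u_n$ at scales $\varepsilon_n\to0$. It suffices to use smooth test functions $\chi(x)+\psi(t)$ that touch $u$ strictly from above at $(x_0,t_0)\in Q$. Put $p=D\chi(x_0)$ and $q=\psi'(t_0)$. Fix $\lambda>-q$ and $\delta>0$, and let $K=\{\overline H_0\le\lambda+\delta\}$. This set is closed and convex, and it suffices to prove that $p\in K$.

**Eliminating time.** Choose a small compact interval $I$ about $t_0$ on which $\psi'\ge-\lambda$, and set
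$$
w_n(x)=\max_{t\in I}\,[u_n(x,t)-\psi(t)].
$$
For $x$ in a small ball $B$ about $x_0$ and large $n$, the maximum is attained in the interior of $I$. Hence
$$
-\nu\varepsilon_n\Delta w_n+H_0(x/\varepsilon_n,Dw_n)\le\lambda+W(x/\varepsilon_n)\quad\text{in }B.
$$
Moreover $w_n\to w$, and $w-\chi$ has a strict local maximum at $x_0$.

**Averages on good balls.** There is $R\ge1$ with the following property. If $v$ is $L$-Lipschitz and $-\nu\Delta v+H_0(y,Dv)\le\lambda+1/R$ in a ball $B_R(z)$, then the average of $Dv$ over that ball lies in $K$.

Otherwise, rescale a sequence of counterexamples with $R\to\infty$ to the unit ball. A limit $U$ satisfies $\overline H_0(DU)\le\lambda$ almost everywhere. By quasiconvexity, the average of $DU$ lies in $\{\overline H_0\le\lambda\}$. Since the averages converge and $\overline H_0$ is continuous, this is a contradiction.

**Most balls are good.** If $\sup_{B_R(z)}W>1/R$, uniform continuity gives $\int_{B_{R+1}(z)}W\ge\kappa$ for some $\kappa>0$ independent of $z$. By Fubini's theorem, the set of such $z$ in $B_T$ has measure at most
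$$
\kappa^{-1}|B_{R+1}|\int_{B_{T+R+1}}W=o(T^d).
$$

Let $\tilde w_n(x)$ be the average of $w_n$ over $B_{R\varepsilon_n}(x)$. Then $\tilde w_n\to w$. Near $x_0$, the bounded gradients $D\tilde w_n$ lie in $K$ outside a set whose measure tends to zero. Weak convergence and convexity give $Dw\in K$ almost everywhere near $x_0$.

The gradients of the mollifications of $w$ therefore lie in $K$. Subtracting $\chi$ from these mollifications produces local maxima that converge to $x_0$. Hence $p\in K$. ∎

## 6. Proof of Corollary 4

Here $H$ is a defective crystal with $E_1=\{0\}$, and its tangent Hamiltonian at each $x\ne0$ is the periodic one. Put $\mu=\overline H(0,\Phi)$.

Let $\lambda>\mu$, and let $w$ solve (1) with $\varepsilon=1$ and a mollification of $\Phi$ as initial value. Then $w$ is Lipschitz, and $w(y,t)+\lambda t\to\infty$ as $t\to\infty$, locally uniformly in $y$. On any fixed ball, for small $\sigma>0$, the maximum
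$$
w_\sigma(y)=\max_{t\ge0}\,[w(y,t)+\lambda t-\sigma t^2]
$$
is attained at a positive time. So $-\nu\Delta w_\sigma+H(y,Dw_\sigma)\le\lambda$ on that ball. A subsequential limit of $w_\sigma-w_\sigma(0)$ shows that $\Lambda\le\lambda$. Hence $\Lambda\le\mu$.

Now let $\Phi=p\cdot x$, and let $u$ be the limit with this initial value. By scaling, $u(0,t)=-\mu t$, and by Theorem 2, $u$ solves (2) for $x\neq0$. Quasiconvexity implies (M), so Lemma 11 and comparison give $u\le p\cdot x-t\overline H_0(p)$. Hence $\mu\ge\overline H_0(p)$. Comparison in $\{x\ne0\}$ then gives $u\ge p\cdot x-\mu t$.

Suppose $\max\{\Lambda,\overline H_0(p)\}<\lambda<\mu$, and let $K=\{\overline H_0\le\lambda\}$. A blow-up $V$ of $u$ at $(0,1)$ belongs to $\mathrm{Sup}(0,\mathbb R^N)$ for $H$, and is a supersolution of (2) for $x\ne0$. The set of $k\in K$ with $V\ge k\cdot x-\mu t$ is closed and contains $p$. It is relatively open by Lemma 5 and the second observation of Section 5. Since $K$ is convex, this set is all of $K$.

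Take a Lipschitz stationary subsolution $v$ at level $\lambda$, and a subsequential limit $U$ of $T_av$ as $a\to\infty$. Then $U(0)=0$ and $DU\in K$ almost everywhere, so $U(x)\le\max_{k\in K}k\cdot x$. Thus $U(x)-\mu t$ belongs to $\mathrm{Sub}(\lambda-\mu,\mathbb R^N)$ and touches $V$ from below at the origin. This contradicts Proposition 8 and proves the formula.

If $\Lambda\le\min\overline H_0$, Theorem 2 with linear cones shows that every limit solves (2). The converse follows by taking linear initial values. ∎

## 7. Two remarks

**Remark 12 (stationary problems).** Let $\alpha>0$, and let $u^\varepsilon$ be uniformly bounded, equi-Lipschitz solutions of
$$
\alpha u^\varepsilon-\nu\varepsilon\Delta u^\varepsilon+H(x/\varepsilon,Du^\varepsilon)=0
$$
for a defective crystal $H$. For $\nu=0$, the bounded solutions always satisfy these estimates. Then $u^\varepsilon$ converges to the unique bounded conical solution of $\alpha u+\overline H=0$.

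Indeed, regard all functions as independent of $t$. The two local arguments in the proof of Theorem 2 apply with the level $0$ at $x_0$ replaced by $-\alpha u(x_0)$. They show that each subsequential limit $v$ is a conical solution, and that each conical subsolution $u$ is a weak $(-\alpha u(x_0))$-subsolution at $x_0$. At a maximum point of $u-v-\sigma|x|$, (S2) gives $\alpha(u-v)\le\omega_{L+1}(\sigma)$. Letting $\sigma\to0$ yields $u\le v$, and symmetry finishes the proof.

**Remark 13 (the tube condition).** Theorem 3.3 of the arXiv version of [4] asserts stability of the $\Gamma$-limit when $W\ge0$ has zero average on tubes through the origin in a dense set of directions. Theorem 3(b) does not cover this hypothesis, which is in fact insufficient.

In Example 3.4 of [4], $d=2$ and the tube condition holds, but $W=1$ on all rays whose angles lie in a set of measure $\kappa>0$. Take zero periodic potential and the curve $\zeta(t)=r(\cos4\pi t,\sin4\pi t)$. Any curves $\zeta_\varepsilon$ converging uniformly to $\zeta$ eventually sweep every angle while staying outside $B_{r/2}$. Hence
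$$
\int_0^1\big(|\zeta_\varepsilon'|^2+W(\zeta_\varepsilon/\varepsilon)\big)\,dt\ \ge\ 2\int_0^1\sqrt{W(\zeta_\varepsilon/\varepsilon)}\,|\zeta_\varepsilon'|\,dt\ \ge\ \kappa r .
$$
For small $r$, this exceeds the unperturbed value $16\pi^2r^2$. Tubes through the origin do not control paths that cross the rays.
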